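\documentclass[a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Def}{Definition}
\newtheorem{Rem}{Remark}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Q}{Question}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\St}{\mathrm{St}}

\begin{document}

\title[The minimal codimension of generalized isometric embeddings]{The Minimal Codimension of Generalized Isometric Embeddings for Local Conservation Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
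Kahouadji proved that a real analytic Euclidean vector bundle of rank $n$ over an $m$-manifold, with a metric connection and a non-vanishing covariantly closed $(m-1)$-form, embeds locally and isometrically in codimension $(m-1)(n-1)$ in such a way that the form becomes closed. We show that the minimal codimension in this theorem is exactly $m-1$, for all $m,n\geqslant2$. It drops to $0$ if $n\geqslant 3$ and the form has rank at least two. If the embedding must also induce the given connection, the minimal codimension is $\lceil n(m-1)/2\rceil$ for $m\geqslant3$; over surfaces this value holds for generic data, but not for all. We apply these results to energy-momentum tensors and to harmonic maps.
\end{abstract}

\maketitle

\section{Introduction}

On an $m$-dimensional manifold, a conservation law attaches a closed differential $(m-1)$-form to each solution of a partial differential equation. Several equations of geometry and physics provide something weaker: a form with values in a vector bundle, which is closed only with respect to a connection. H\'elein \cite{Hel,Hel2} proposed to turn such a form into an ordinary closed form by embedding the bundle. In degree $m-1$ his question reads as follows.

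\begin{Q}\label{Quest}
Let $\VV$ be a vector bundle of rank $n$ over an $m$-dimensional manifold $\Mm$, with a Euclidean metric $g$ and a metric connection $\nabla$. Let $\phi$ be a $\VV$-valued $(m-1)$-form with $\dd_\nabla\phi=0$. For which $\kappa$ is there a bundle map $\Psi:\VV\to\Mm\times\RR^{n+\kappa}$ over $\Mm$, linear and isometric on each fiber, such that
\[
\dd\Psi(\phi)=0\,?
\]
\end{Q}

We call $(\VV,\Mm,g,\nabla,\phi)$ the \emph{data} and $\Psi$ a \emph{solution of codimension $\kappa$}. A solution is \emph{strong} if the connection that it induces on $\VV$, by orthogonal projection of the trivial connection, is $\nabla$ itself. Composing with an inclusion of Euclidean spaces gives solutions of the same kind in every larger codimension. We assume throughout that $m,n\geqslant2$, the other cases being locally trivial.

There are three basic examples. If $\Mm$ is a Riemannian surface and $\phi$ is the identity of $\mathrm T\Mm$, the local solutions are the differentials of isometric immersions. If $u:\Mm\to\mathcal N$ is a harmonic map, one takes $\VV=u^*\mathrm T\mathcal N$ and $\phi=\ast\dd u$. Finally, a divergence free energy-momentum tensor defines a covariantly closed $\mathrm T\Mm$-valued $(m-1)$-form.

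Kahouadji \cite[Theorem 1]{Kah} (see also \cite{Kah2}) proved that real analytic data with $\phi\neq0$ have local solutions of codimension $(m-1)(n-1)$, and he presented this number as the counterpart of the optimal dimension in the Cartan--Janet theorem \cite{Car,Jan}. We know of no smaller bound in the literature. His theorem is stated for solutions, while his proof produces strong ones. The two notions are not distinguished in \cite{Kah}, but they lead to different minimal codimensions, and we treat both. Our main result gives the optimal form of his theorem.

\begin{Thm}\label{ThmMain}
Let the data be real analytic and let $\phi(x_0)\neq0$. Then there is a real analytic solution of codimension $m-1$ near $x_0$. Conversely, for all $m,n\geqslant2$ there are such data with no smooth solution of codimension less than $m-1$ on any neighborhood of $x_0$.
\end{Thm}

The minimal codimension is thus independent of $n$. The next theorem locates the points that require it. The \emph{rank} of $\phi(x)$ is its rank as a linear map $\wedge^{m-1}\mathrm T_x\Mm\to\VV_x$.

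\begin{Thm}\label{ThmRank}
Let the data be real analytic and let $\phi(x_0)$ have rank at least two. Then near $x_0$ there is a real analytic solution of codimension $0$ if $n\geqslant3$, and of codimension $1$ if $n=2$. For $n=2$ and every $m$, codimension $0$ does not suffice in general.
\end{Thm}

For strong solutions, the minimal codimension is about one half of $(m-1)(n-1)$ when $n$ is large.

\begin{Thm}\label{ThmStrong}
Let the data be real analytic and let $\phi(x_0)\neq0$.
\begin{itemize}
\item[(a)] If $m\geqslant3$, there is a real analytic strong solution of codimension $\lceil n(m-1)/2\rceil$ near $x_0$.
\item[(b)] If $m=2$ and the curvature of $\nabla$ at $x_0$, a skew endomorphism of $\VV_{x_0}$, has rank $2r$, there is a real analytic strong solution of codimension $n-\max(r,1)$ near $x_0$. For curvature of maximal rank this codimension is $\lceil n/2\rceil$.
\item[(c)] For all $m\geqslant2$, generic data (in the sense of Proposition \ref{PropJets}) have no smooth strong solution of codimension less than $n(m-1)/2$ near $x_0$.
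\end{itemize}
\end{Thm}

Part (a) is false for $m=2$: Proposition \ref{PropFour} gives data with $n=4$ that need codimension $3$. Hence, over surfaces and for $n\leqslant4$, the least codimension in which \emph{all} analytic data with $\phi\ne0$ have strong solutions is $n-1$. For $m=2$ and $n\geqslant5$ we know only that it lies between $\lceil n/2\rceil$ and $n-1$. This is the one case that we leave undetermined. As in \cite{Kah}, all our existence results are local and concern analytic data.

Two special aspects of the problem have been studied on their own. Without the form $\phi$, the search for a strong solution is the problem of inducing a connection, which was solved in large codimension by Narasimhan and Ramanan \cite{NR}; the dimensions involved were investigated by Schlafly \cite{Sch} and D'Ambra \cite{DAm}. When $\phi$ is the Hodge dual of the identity of $\mathrm T\Mm$, a solution of codimension $0$ is an orthonormal frame of divergence free vector fields. D'Atri and Nickerson \cite{DN} related such frames to the curvature, and Bryant \cite[Remark 3]{Bry} treated their local existence in dimension three.

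Let us write the problem in a moving frame. We use coordinates $x^1,\dots,x^m$ centered at $x_0$ and put $t=x^m$. The indices $\lambda,\mu$ run from $1$ to $m$, and $\alpha,\beta$ from $1$ to $m-1$. An orthonormal frame identifies the fibers of $\VV$ with $\RR^n$, whose standard basis is $E_1,\dots,E_n$. Then $\nabla_\lambda=\partial_\lambda+\eta_\lambda$ with $\eta_\lambda\in\oo(n)$, and
\[
\phi=\sum_\lambda\phi^\lambda\;\partial_\lambda\lrcorner\,(\dd x^1\wedge\dots\wedge\dd x^m),
\qquad \sum_\lambda\nabla_\lambda\phi^\lambda=0,
\]
where the $\phi^\lambda$ are $\RR^n$-valued functions. An isometric embedding is a map $\Psi$ into the Stiefel manifold $\St$ of $(n+\kappa)\times n$ matrices with $\Psi^T\Psi=I$. We decompose
\begin{equation}\label{Decomp}
\partial_\lambda\Psi=\Psi(\eta_\lambda+a_\lambda)+H_\lambda,\qquad
a_\lambda\in\oo(n),\qquad H_\lambda=(I-\Psi\Psi^T)\partial_\lambda\Psi .
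\end{equation}
The induced connection is $\nabla+a$, and $H$ is the second fundamental form. The equation $\dd\Psi(\phi)=0$ reads $\sum_\lambda\partial_\lambda(\Psi\phi^\lambda)=0$, and it is equivalent to
\begin{equation}\label{Cartan}
\sum_\lambda a_\lambda\phi^\lambda=0\qquad\text{and}\qquad\sum_\lambda H_\lambda\phi^\lambda=0 .
\end{equation}
The second equation is the generalized Cartan identity of \cite{Kah}. A solution is strong exactly when $a=0$.

Our strategy is to construct $\Psi$ one variable at a time, as in Janet's method. The second fundamental form at the origin is obtained by perturbing and rescaling one that has zero curvature; this device is taken from \cite{Kah} and \cite[Chapter III]{BCG}. Two further ingredients lower the codimension. For Theorem \ref{ThmMain}, we let $a_1,\dots,a_{m-1}$ vary in the stabilizer of $\phi^m$, where they absorb most of the Gauss equation. For Theorem \ref{ThmStrong}(a), we replace the linear independence condition of \cite[Lemma 1]{Kah} by a surjectivity condition, and we show in Lemma \ref{LemKey} that it can be met as soon as the dimensions allow. Section \ref{SecGen} collects the tools, Section \ref{SecCons} contains the existence proofs, Section \ref{SecMin} the lower bounds, and Section \ref{SecApp} the applications.

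\section{Generalities}\label{SecGen}

\subsection{The Cauchy--Kovalevskaya theorem}
We use the classical theorem (see \cite[Chapter III]{BCG}) for maps into a manifold. A chart reduces this form to the usual one.

\begin{Thm}[Cauchy--Kovalevskaya]\label{CK}
Let $\mathcal S$ be a real analytic manifold and $u_0:(\RR^{j-1},0)\to\mathcal S$ an analytic germ. Let $G(x,u,u_1,\dots,u_{j-1})\in\mathrm T_u\mathcal S$ depend analytically on $x\in\RR^j$, $u\in\mathcal S$ and $u_1,\dots,u_{j-1}\in\mathrm T_u\mathcal S$ near the $1$-jet of $u_0$ at the origin. Then there is a unique analytic germ $u:(\RR^j,0)\to\mathcal S$ with
\[
\partial_ju=G(x,u,\partial_1u,\dots,\partial_{j-1}u),\qquad u|_{x^j=0}=u_0 .
\]
\end{Thm}

Our maps $G$ will be obtained by solving linear equations.

\begin{Lem}\label{LemLin}
Let $L(z)v=f(z)$ be a finite linear system that depends analytically on a parameter $z$, with $L(z_0)$ surjective. Then every solution $v_0$ at $z_0$ extends to an analytic solution $v(z)$ near $z_0$.
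\end{Lem}

\begin{proof}
Take $v=v_0+L^T(LL^T)^{-1}(f-Lv_0)$.
\end{proof}

By local trivialization, the lemma also applies when $L$ is a morphism of analytic vector bundles.

\subsection{The Gauss equation}
For matrices $X,Y$ of the same size and vectors $u,v\in\RR^n$ we put
\[
\Gg(X,Y)=X^TY-Y^TX,\qquad u\wedge v=uv^T-vu^T .
\]
The second formula identifies $\wedge^2\RR^n$ with $\oo(n)$. We write $\oo(n-1)=\{c\in\oo(n)\,|\,cE_1=0\}$. The curvature of $\nabla$ is $\Rr_{\lambda\mu}=\partial_\lambda\eta_\mu-\partial_\mu\eta_\lambda+[\eta_\lambda,\eta_\mu]$, and $\nabla_\lambda c=\partial_\lambda c+[\eta_\lambda,c]$ for an $\oo(n)$-valued function $c$.

Differentiating $\eta_\mu+a_\mu=\Psi^T\partial_\mu\Psi$ and using (\ref{Decomp}), one finds that the induced connection has curvature $\Gg(H_\lambda,H_\mu)$. In other words,
\begin{equation}\label{Gauss}
\Rr_{\lambda\mu}+\nabla_\lambda a_\mu-\nabla_\mu a_\lambda+[a_\lambda,a_\mu]=\Gg(H_\lambda,H_\mu).
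\end{equation}
This identity holds for every isometric embedding and every metric connection. Note that $H$ does not depend on the connection.

\subsection{A normalization}\label{SubNorm}
Suppose that $\phi(0)\neq0$. After a permutation of the coordinates, $\phi^m(0)\neq0$. Since $\dd t\wedge\phi=\phi^m\,\dd x^1\wedge\dots\wedge\dd x^m$, replacing $x^1$ by $\int_0^{x^1}|\phi^m|\,\dd x^1$ makes $|\phi^m|=1$. We can then choose the frame so that
\begin{equation}\label{Norm}
\phi^m=E_1 .
\end{equation}
If $\phi(0)$ has rank at least two, we choose the permutation so that $\phi^1(0)$ and $\phi^m(0)$ are independent. The substitution of $x^1$ preserves this, because its Jacobian matrix at the origin is diagonal.

\section{Construction of conservation laws}\label{SecCons}

In this section the data are analytic and satisfy (\ref{Norm}), and all maps are germs at the origin. Let $\Ww$ be a Euclidean space of dimension $\kappa$, and let $\hh$ be either $0$ or $\oo(n-1)$.

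\begin{Def}
A family $H_1,\dots,H_{m-1}\in\Hom(\RR^n,\Ww)$ is \emph{flat} if $\Gg(H_\alpha,H_\beta)=0$ for all $\alpha,\beta$. It is \emph{$\hh$-regular} if the linear map
\begin{equation}\label{Reg}
\begin{split}
\Hom(\RR^n,\Ww)\times\hh^{m-1}&\longrightarrow\Ww\times\oo(n)^{m-1}\\
\big(B,(c_\alpha)\big)&\longmapsto\big(BE_1,\ (\Gg(H_\alpha,B)+c_\alpha)\big)
\end{split}
\end{equation}
is surjective.
\end{Def}

Regularity is an open condition, and it is preserved when the family is multiplied by a non-zero number. The following lemma, which is proved in \S\ref{SubKey}, determines the codimension.

\begin{Lem}\label{LemKey}
A flat $\hh$-regular family exists in each of the following cases:
\begin{itemize}
\item[(i)] $\hh=\oo(n-1)$ and $\kappa=m-1$;
\item[(ii)] $\hh=0$, $m\geqslant3$ and $\kappa=\lceil n(m-1)/2\rceil$;
\item[(iii)] $\hh=0$, $m=2$ and $\kappa=n-1$.
\end{itemize}
\end{Lem}

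Together with the next proposition, it gives the existence statement of Theorem \ref{ThmMain}, Theorem \ref{ThmStrong}(a), and the case $r\leqslant1$ of Theorem \ref{ThmStrong}(b). This last case is already in \cite{Kah}.

\begin{Prop}\label{PropExist}
If there is a flat $\hh$-regular family, then there is an analytic solution of codimension $\kappa$. If $\hh=0$, it can be chosen strong.
\end{Prop}

\begin{proof}
\emph{Step 1: the second fundamental form at the origin.}
Let $(H^0_\alpha)$ be flat and $\hh$-regular. Successively for $\beta=1,\dots,m-1$, we choose $H_\beta^\varepsilon$, analytic in a small parameter $\varepsilon$ and equal to $H^0_\beta$ at $\varepsilon=0$, such that
\[
\Gg(H^\varepsilon_\alpha,H^\varepsilon_\beta)\equiv\varepsilon^2\Rr_{\alpha\beta}(0)\pmod\hh\qquad\text{for all }\alpha<\beta .
\]
Lemma \ref{LemLin} allows this, because the system is linear in $H_\beta^\varepsilon$ and is surjective at $\varepsilon=0$ by regularity. For a fixed small $\varepsilon>0$, the family $\bar H_\alpha=H_\alpha^\varepsilon/\varepsilon$ is $\hh$-regular and satisfies
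\begin{equation}\label{GaussOrigin}
\Gg(\bar H_\alpha,\bar H_\beta)\equiv\Rr_{\alpha\beta}(0)\pmod\hh .
\end{equation}

\emph{Step 2: a Cauchy problem.}
Let $\RR^j$ be the span of the first $j$ coordinate axes. By induction on $j=0,\dots,m$ we construct an analytic map $\Psi:(\RR^j,0)\to\St$ such that
\begin{equation}\label{Induc}
a_\alpha\in\hh,\qquad a_\alpha(0)=0,\qquad H_\alpha(0)=\bar H_\alpha\qquad\text{for }\alpha\leqslant\min(j,m-1).
\end{equation}
For $j=0$ we take the inclusion of $\RR^n$ in $\RR^n\oplus\Ww=\RR^{n+\kappa}$.

Suppose that $\Psi$ is known on $\RR^{j-1}$. On $\RR^j$ we take as unknowns $\Psi$ and $\hh$-valued functions $b_\alpha$, $\alpha<j$. We put
\[
b_j=0\quad\text{if }j<m,\qquad\quad b_m=E_1\wedge\sum_\alpha b_\alpha\phi^\alpha\quad\text{if }j=m .
\]
Each $b_\alpha\phi^\alpha$ is orthogonal to $E_1$, so in the second case
\begin{equation}\label{bm}
b_mE_1=-\sum_\alpha b_\alpha\phi^\alpha .
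\end{equation}
The metric connection $\nabla'=\nabla+b$ on $\RR^j$ has curvature components $\Rr'_{\alpha j}=\rho_\alpha-\partial_jb_\alpha$, where
\[
\rho_\alpha=\Rr_{\alpha j}+\partial_\alpha b_j+[\eta_\alpha+b_\alpha,b_j]+[b_\alpha,\eta_j].
\]
Consider the following linear system for $B\in\Hom(\RR^n,(\operatorname{im}\Psi)^\perp)$ and $c_\alpha\in\hh$:
\begin{align}
\Gg(H_\alpha,B)+c_\alpha&=\rho_\alpha&&\text{for }\alpha<j,\label{Lin1}\\
BE_1&=-\sum_\alpha H_\alpha\phi^\alpha&&\text{(imposed only if $j=m$).}\label{Lin2}
\end{align}
Its coefficients and right-hand sides are analytic functions of $x$, of the unknowns $\Psi,b_\alpha$, and of their first derivatives in $x^1,\dots,x^{j-1}$. No derivative of an unknown in $x^j$ occurs.

As initial data on $\RR^{j-1}$ we take the map $\Psi$ already constructed and $b_\alpha=a_\alpha$. At the $1$-jet of these data at the origin we have $H_\alpha=\bar H_\alpha$, so the system is surjective there. If $j<m$, then $\rho_\alpha=\Rr_{\alpha j}(0)$ at this jet, and by (\ref{GaussOrigin}) there is a solution with $B=\bar H_j$. If $j=m$, we take any solution. Lemma \ref{LemLin} extends it to an analytic solution $(B,c_\alpha)$ for all nearby jets. By Theorem \ref{CK} we can now solve
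\[
\partial_j\Psi=\Psi(\eta_j+b_j)+B,\qquad\partial_jb_\alpha=c_\alpha\quad(\alpha<j),
\]
since the right-hand sides are tangent to $\St$ and to $\hh$.

\emph{Step 3: the induced connection is $\nabla'$.}
By construction $a_j=b_j$ and $H_j=B$, and (\ref{Lin1}) says that $\Rr'_{\alpha j}=\Gg(H_\alpha,H_j)$. We apply (\ref{Gauss}) to the connection $\nabla'$, for which $a$ is replaced by $a-b$. It reduces to
\[
\nabla'_j(a_\alpha-b_\alpha)=0\qquad(\alpha<j).
\]
As $a_\alpha=b_\alpha$ on $\RR^{j-1}$, we obtain $a=b$ on $\RR^j$. This proves (\ref{Induc}). For $j=m$, equations (\ref{bm}) and (\ref{Lin2}) are the two equations (\ref{Cartan}), so $\Psi$ is a solution. If $\hh=0$, then $a=b=0$.
\end{proof}

\subsection{Proof of Lemma \ref{LemKey}}\label{SubKey}
Put $d=m-1$, and let $w_1,\dots,w_\kappa$ be an orthonormal basis of $\Ww$. Given $\kappa$ pairs $(v_k,\xi_k)\in(\RR^n\smallsetminus\{0\})\times\RR^d$, we set
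\[
H_\alpha=\sum_k\xi_{k\alpha}\,w_kv_k^T .
\]
This family is flat, because $H_\alpha^TH_\beta=\sum_k\xi_{k\alpha}\xi_{k\beta}v_kv_k^T$ is symmetric. Writing $B=\sum_kw_kz_k^T$ with $z_k\in\RR^n$, we have
\begin{equation}\label{Bz}
BE_1=\sum_k\langle z_k,E_1\rangle w_k,\qquad\Gg(H_\alpha,B)=\sum_k\xi_{k\alpha}\,v_k\wedge z_k .
\end{equation}

In case (i), take $v_k=E_1$ and $\xi_{k\alpha}=\delta_{k\alpha}$. Then $\Gg(H_\alpha,B)=E_1\wedge z_\alpha$. The components of the $z_\alpha$ along $E_1$ give any value of $BE_1$, and their other components give any elements of $E_1\wedge E_1^\perp$. This space is complementary to $\oo(n-1)$, so (\ref{Reg}) is surjective.

Now let $\hh=0$. We call a collection of pairs \emph{complete} if the only linear map $S:\RR^d\to\oo(n)$ with
\begin{equation}\label{Dual}
S(\xi_k)v_k=0\qquad\text{for all }k
\end{equation}
is $S=0$. By (\ref{Bz}), a tuple $(S_\alpha)\in\oo(n)^d$ is orthogonal to the image of $B\mapsto(\Gg(H_\alpha,B))$ exactly when $S(\xi)=\sum_\alpha\xi_\alpha S_\alpha$ satisfies (\ref{Dual}). Completeness therefore means that this map is surjective. It is preserved when one rotation is applied to all the $v_k$, so we may assume that $\langle v_k,E_1\rangle\neq0$ for all $k$. Adding multiples of $v_k$ to $z_k$ then changes $BE_1$ arbitrarily and leaves $\Gg(H_\alpha,B)$ unchanged. Hence a complete collection gives a $0$-regular family, and it remains to find complete collections of the stated sizes.

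\smallskip
\emph{The case $d=1$.} Take the $n-1$ pairs $(E_k,1)$, $k<n$. A skew matrix of rank at most one is zero, so they are complete. This proves (iii).

\smallskip
\emph{The case $d=2$.} Take the $n$ pairs $v_k=E_k$, $\xi_k=(1,k)$. For $i\neq k$, the $(i,k)$ entry of $S$ is a linear form on $\RR^2$ that vanishes at $\xi_k$ and, by skew symmetry, at $\xi_i$. So it is zero.

\smallskip
\emph{The case $d=3$.} Split $\RR^n$ orthogonally into $\lfloor n/2\rfloor$ planes and, if $n$ is odd, one line. Attach to each summand a basis of $\RR^3$ in such a way that, for every ordered pair of distinct summands, the transition matrix $Z$ between their bases satisfies
\begin{equation}\label{Generic}
Z_{ij}\neq0\ \text{ for all }i,j,\qquad\det(1/Z_{ij})\neq0 .
\end{equation}
For one pair this is a Zariski open condition on the bases. It is non-empty, as is shown by the matrix with $2$ on the diagonal and $1$ elsewhere. It can therefore be met for all pairs at once.

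In each plane choose three pairwise independent vectors with sum zero, and pair them with the three vectors of the attached basis. In the line choose two non-zero vectors with sum zero, and pair them with the first two vectors of the attached basis. This gives $\lceil3n/2\rceil$ pairs.

Let $S$ satisfy (\ref{Dual}), and let $V$ be one of the planes, with pairs $(u_i,\xi_i)$, $i=1,2,3$. The diagonal block of $S(\xi_i)$ on $V$ is a skew $2\times2$ matrix that kills $u_i$, so it vanishes. Thus all the diagonal blocks of $S$ vanish.

Let $V'$ be another summand, with pairs $(u'_j,\xi'_j)$ and $\xi'_j=\sum_iZ_{ij}\xi_i$, and let $M(\xi):V'\to V$ be the corresponding block of $S(\xi)$. By skew symmetry $u_i^TM(\xi_i)=0$. Hence $M(\xi_i)=u_i^\perp y_i^T$, where $y_i\in V'$ and $u_i^\perp$ is the rotation of $u_i$ by $\pi/2$ in $V$. The pairs of $V'$ give
\[
0=M(\xi'_j)u'_j=\sum_iZ_{ij}\langle y_i,u'_j\rangle\,u_i^\perp .
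\]
Up to a factor, the only linear relation among the $u_i^\perp$ is that their sum is zero. So there are numbers $s_j$ with $\langle y_i,u'_j\rangle=s_j/Z_{ij}$. Summing over the two or three values of $j$, we get $\sum_js_j/Z_{ij}=0$ for $i=1,2,3$. By (\ref{Generic}) all the $s_j$ vanish. Since the $u'_j$ span $V'$, it follows that $y_i=0$ and $M=0$. The collection is complete.

\smallskip
\emph{The case $d\geqslant4$.} The union of complete collections for $\RR^{d'}$ and $\RR^{d''}$ is complete for $\RR^{d'}\oplus\RR^{d''}$. This gives $qn$ pairs if $d=2q$, and $qn+\lceil3n/2\rceil$ pairs if $d=2q+3$. Both numbers equal $\lceil nd/2\rceil$, which proves (ii).\qed

\subsection{Proof of Theorem \ref{ThmRank}}
Let $n\geqslant3$ and $\kappa=0$. Then $\St=\mathrm O(n)$ and $H=0$, and we must make $\Theta=\sum_\mu a_\mu\phi^\mu$ vanish. For every $\Psi$ we have
\begin{equation}\label{Scalar}
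\sum_\lambda\partial_\lambda\langle\phi^\lambda,\Theta\rangle=\Sigma(x,a_1,\dots,a_m),
\end{equation}
where
\[
\Sigma=\sum_{\lambda,\mu}\Big\langle\phi^\lambda,\ a_\mu\nabla_\lambda\phi^\mu-\tfrac12\big(\Rr_{\lambda\mu}+[a_\lambda,a_\mu]\big)\phi^\mu\Big\rangle
\]
contains no derivative of $a$. Indeed, the left-hand side is $\sum_\lambda\langle\phi^\lambda,\nabla_\lambda\Theta\rangle$, because $\dd_\nabla\phi=0$. The matrices $\nabla_\lambda a_\mu$ are skew, so in $\sum_{\lambda,\mu}\langle\phi^\lambda,(\nabla_\lambda a_\mu)\phi^\mu\rangle$ they may be replaced by $\frac12(\nabla_\lambda a_\mu-\nabla_\mu a_\lambda)$, which is given by (\ref{Gauss}). Identity (\ref{Scalar}) plays the role of the curvature condition in \cite{DN}.

If $c\in\oo(n-1)$ is added to $a_m$, then by (\ref{Norm}) the function $\Sigma$ increases by
\[
\ell(c)=\sum_\alpha\big\langle\phi^\alpha,\ c\,\eta_\alpha E_1-[a_\alpha,c]E_1\big\rangle
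=\sum_\alpha\big\langle\phi^\alpha,\ c(\eta_\alpha+a_\alpha)E_1\big\rangle .
\]

We first construct $\Psi$ on $\{t=0\}$. By \S\ref{SubNorm}, the vector $f=\phi^1-\langle\phi^1,E_1\rangle E_1$ does not vanish at the origin. As $n\geqslant3$, there is an analytic unit vector $w$ orthogonal to $E_1$ and to $\phi^1$. For a constant $s$, use Theorem \ref{CK} to solve $\partial_1\Psi=\Psi(\eta_1+a_1)$ on $\{t=0\}$, with $\Psi=I$ for $x^1=0$, where
\[
a_1=E_1\wedge(sw+\nu f),\qquad \nu=-|f|^{-2}\sum_{\alpha=2}^{m-1}\langle E_1,a_\alpha\phi^\alpha\rangle .
\]
Since $\langle E_1,a_1\phi^1\rangle=\nu|f|^2$, the function
\[
\zeta=\sum_\alpha\langle E_1,a_\alpha\phi^\alpha\rangle
\]
vanishes on $\{t=0\}$. Let $c=w(0)\wedge f(0)\in\oo(n-1)$. At the origin, $\nu$ and $a_2,\dots,a_{m-1}$ do not depend on $s$, and $\ell(c)$ is the sum of $s|f(0)|^2$ and a number independent of $s$. We fix $s$ so that $\ell(c)\neq0$ there.

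Now extend $\Psi$ by solving $\partial_t\Psi=\Psi(\eta_m+a_m)$ with
\[
a_m=b-\frac{\Sigma(x,a_1,\dots,a_{m-1},b)}{\ell(c)}\,c,\qquad b=E_1\wedge\sum_\alpha a_\alpha\phi^\alpha .
\]
The right-hand side is analytic in $x$, $\Psi$ and the $\partial_\alpha\Psi$, so Theorem \ref{CK} applies. The solution satisfies $\Sigma=0$ and $\Theta=\zeta E_1$. Therefore (\ref{Scalar}) becomes
\[
\partial_t\zeta+\sum_\alpha\partial_\alpha\big(\langle\phi^\alpha,E_1\rangle\zeta\big)=0 .
\]
By the uniqueness in Theorem \ref{CK} we get $\zeta=0$, and hence $\Theta=0$.

If $n=2$, we apply this result to the sum of $\VV$ and a trivial line bundle, and restrict the solution to $\VV$. For the last assertion, let $\Mm$ be the product of a Riemannian surface of non-zero curvature with $\RR^{m-2}$. Let $\VV$ be the pull-back of the tangent bundle of the surface, with its Levi-Civita connection, and let $\phi=\mathrm{id}\wedge\dd x^3\wedge\dots\wedge\dd x^m$. A solution of codimension $0$ would give a closed orthonormal coframe on an open set of the surface, which is impossible.\qed

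\begin{Rem}
If $\phi$ has constant rank one, then $\phi=E_1\varphi$ for a scalar form $\varphi$. The $E_1$-component of $\dd_\nabla\phi=0$ gives $\dd\varphi=0$, so $\Psi=I$ is a solution. Consequently, for arbitrary analytic data on a connected manifold, the codimensions of Theorem \ref{ThmRank} suffice locally outside a proper analytic subset.
\end{Rem}

\subsection{Proof of Theorem \ref{ThmStrong}(b)}
It remains to treat $m=2$ and $r\geqslant2$. Put $\kappa=n-r\geqslant2$. Here we solve the structure equations first and integrate them afterwards.

Let $\iota$ be the inclusion of $\RR^n$ in $\RR^{2\kappa}=\RR^n\oplus\RR^{n-2r}$, and extend $\eta_\lambda$ and $\phi^\lambda$ by zero. Let $M$ be a constant matrix whose columns are a basis of $\ker\Rr_{12}(0)$, and put
\[
\tilde\Rr=\begin{pmatrix}\Rr_{12}&M\\-M^T&0\end{pmatrix},\qquad J=\begin{pmatrix}0&I_\kappa\\-I_\kappa&0\end{pmatrix}.
\]
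The skew matrix $\tilde\Rr$ is invertible near the origin. By the symplectic Gram--Schmidt process, $\tilde\Rr=P^TJP$ with $P$ analytic.

We look for $\kappa\times2\kappa$ matrices $X,Y$ and for $\omega_1,\omega_2\in\oo(\kappa)$ such that
\begin{align}
\Gg(X,Y)&=\tilde\Rr,\label{S1}\\
\partial_2X+\omega_2X-X\eta_2&=\partial_1Y+\omega_1Y-Y\eta_1,\label{S2}\\
\partial_1\omega_2-\partial_2\omega_1+[\omega_1,\omega_2]&=X\iota\iota^TY^T-Y\iota\iota^TX^T,\label{S3}\\
\chi:=X\phi^1+Y\phi^2&=0.\label{S4}
\end{align}
This is sufficient. Indeed, with $H_1=X\iota$ and $H_2=Y\iota$, equations (\ref{S1})--(\ref{S3}) imply that the connection
\[
\Gamma_\lambda=\begin{pmatrix}\eta_\lambda&-H_\lambda^T\\H_\lambda&\omega_\lambda\end{pmatrix}\in\oo(n+\kappa)
\]
is flat. So there is an analytic map $F$ into $\mathrm O(n+\kappa)$ with $\partial_\lambda F=F\Gamma_\lambda$. By (\ref{S4}) and (\ref{Cartan}), its first $n$ columns form a strong solution.

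Equation (\ref{S1}) means that $\binom XY=SP$, where $S$ takes values in the symplectic group $\{S\,|\,S^TJS=J\}$. We take $S$ as the unknown and write
\[
\theta_\lambda=(\partial_\lambda S)S^{-1}=\begin{pmatrix}K_\lambda+B_\lambda&-A_\lambda\\C_\lambda&K_\lambda-B_\lambda\end{pmatrix},
\]
with $K_\lambda$ skew and $A_\lambda,B_\lambda,C_\lambda$ symmetric. In what follows, $\ast$ stands for various analytic functions of $(x,S)$ alone. Multiplied on the right by $(SP)^{-1}$, equation (\ref{S2}) becomes
\[
K_2+\omega_2+B_2=C_1+\ast,\qquad -A_2=K_1+\omega_1-B_1+\ast .
\]
Its skew and symmetric parts are
\begin{equation}\label{Codazzi}
\omega_\lambda=-K_\lambda+\ast,\qquad A_2=B_1+\ast,\qquad B_2=C_1+\ast .
\end{equation}
We use the first equation as the definition of $\omega_\lambda$. The half-sum of the diagonal blocks of the identity $\partial_1\theta_2-\partial_2\theta_1=[\theta_1,\theta_2]$ is
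\[
\partial_1K_2-\partial_2K_1=[K_1,K_2]+[B_1,B_2]-\tfrac12[A_1,C_2]-\tfrac12[C_1,A_2].
\]
Hence (\ref{S3}) is an equation of first order in $S$, of the form
\begin{equation}\label{Ricci}
[A_1,C_2]+[C_1,A_2]-2[B_1,B_2]=L(\theta_1,\theta_2),
\end{equation}
where $L$ is affine in $(\theta_1,\theta_2)$, with coefficients analytic in $(x,S)$. Finally,
\begin{equation}\label{dchi}
\partial_\lambda\chi=C_\lambda X\phi^2+(K_\lambda+B_\lambda)X\phi^1-A_\lambda Y\phi^1+(K_\lambda-B_\lambda)Y\phi^2+\ast .
\end{equation}

\emph{The value at the origin.} Take orthonormal vectors $w_1,w_2\in\RR^\kappa$ such that no coordinate of $w_1$ is zero. If $\phi^1(0)=\nu\phi^2(0)$ for some number $\nu$, we require $SP\phi^2=(w_1,-\nu w_1)$ at the origin. Otherwise we require
\[
SP\phi^2=(w_1,w_2),\qquad SP\phi^1=(-w_2,\nu w_1),\qquad\text{where }\ \nu+1=\langle\phi^2,\tilde\Rr\phi^1\rangle .
\]
These conditions respect linear independence and the symplectic products, so by Witt's theorem some symplectic matrix $S(0)$ satisfies them. In both cases $\chi=0$ and $X\phi^2=w_1$ at the origin.

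\emph{The initial curve.} Let $\Delta=\operatorname{diag}(1,\dots,\kappa)$ and let $s$ be a constant. On $\{t=0\}$ we solve the ordinary differential equation $\partial_1S=\theta_1S$, where $K_1=B_1=0$, $A_1=s\Delta$, and $C_1$ is chosen so that $\partial_1\chi=0$. Such a choice exists by (\ref{dchi}) and Lemma \ref{LemLin}, since $C\mapsto Cw_1$ maps the symmetric matrices onto $\RR^\kappa$. Thus $\chi=0$ on $\{t=0\}$.

\emph{The Cauchy problem.} Set $K_2=0$ and define $A_2,B_2$ by (\ref{Codazzi}). Then (\ref{Ricci}) and $\partial_2\chi=0$ form a square linear system for the symmetric matrix $C_2$. At the origin its linear part is
\[
C\longmapsto\big(s[\Delta,C]-L_0(C),\ Cw_1\big)\in\oo(\kappa)\times\RR^\kappa,
\]
where $L_0$ does not depend on $s$. The map $C\mapsto([\Delta,C],Cw_1)$ is injective, because a matrix that commutes with $\Delta$ is diagonal and $w_1$ has no zero coordinate. The system is therefore invertible for large $s$, and it determines $\theta_2$ as an analytic function of $(x,S,\partial_1S)$. Theorem \ref{CK} gives a solution of $\partial_tS=\theta_2S$, and this solution satisfies (\ref{S1})--(\ref{S4}).\qed

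\section{Minimality of the embedding codimension}\label{SecMin}

In this section $\VV$ is the trivial bundle over $\RR^m$, and we no longer impose (\ref{Norm}). The symbol $\Oo_k$ stands for a smooth function whose derivatives of order less than $k$ vanish at the origin.

\subsection{End of the proof of Theorem \ref{ThmMain}}
The idea is to choose $\phi$ so that (\ref{Cartan}) forces part of the induced connection to agree with $\nabla$ to high order. Put $q=n(m-1)\geqslant2$ and $k=mq\geqslant m+1$. Define
\[
\eta_\alpha=t^\alpha\,E_2\wedge E_1,\qquad\eta_m=0,
\]
where $t^\alpha$ is the $\alpha$-th power of $t$. Let the $q$ components of $\phi^1,\dots,\phi^{m-1}$ be, in any order, the following monomials of degree $k$:
\[
f_j=(x^1)^{mj}\,t^{m(q-j)},\qquad j=1,\dots,q .
\]
Finally put
\[
\phi^m=E_1-\int_0^t\sum_\alpha\nabla_\alpha\phi^\alpha\,\dd t=E_1+\Oo_k .
\]
These data are polynomial, $\dd_\nabla\phi=0$, and $\phi(0)\neq0$.

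Let $\Psi$ be a smooth solution near the origin. The scalar product of the first equation in (\ref{Cartan}) with $\phi^m$ gives $\sum_\alpha\langle a_\alpha\phi^m,\phi^\alpha\rangle=0$. This is a relation $\sum_js_jf_j=0$ in which the $s_j$ are the components of the vectors $a_\alpha\phi^m$. Let $\bar s_j$ be the Taylor polynomial of $s_j$ of degree $m-1$. Then $\sum_j\bar s_jf_j=0$. The exponents of $x^1$ in $\bar s_jf_j$ lie between $mj$ and $mj+m-1$, so different terms of this sum have no monomial in common. Hence every $\bar s_j$ vanishes, and
\begin{equation}\label{aE1}
a_\alpha E_1=\Oo_m .
\end{equation}

Let $u=\Psi\phi^m$ and $p_\alpha=\partial_\alpha u(0)\in\RR^{n+\kappa}$. Since $\partial_tu=-\sum_\alpha\partial_\alpha(\Psi\phi^\alpha)=\Oo_{k-1}$, we have $\partial_\alpha u=p_\alpha+\Oo_{k-1}$ on the $t$-axis. Also $\partial_\alpha u=(\partial_\alpha\Psi)E_1+\Oo_{k-1}$. As $k-1\geqslant m$, equations (\ref{Decomp}) and (\ref{aE1}) give, on the $t$-axis,
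\[
\Psi^Tp_\alpha=(\eta_\alpha+a_\alpha)E_1+\Oo_m=t^\alpha E_2+\Oo_m .
\]
The powers $t,\dots,t^{m-1}$ are linearly independent modulo $\Oo_m$, so $p_1,\dots,p_{m-1}$ are linearly independent. Setting $t=0$ shows that they are orthogonal to the image of $\Psi(0)$. Therefore $\kappa\geqslant m-1$.\qed

\subsection{Proof of Theorem \ref{ThmStrong}(c)}
We count jets, as is classical for isometric immersions \cite{GR}. Let $\mathcal J_k$ be the vector space of $k$-jets at the origin of $(\eta_1,\dots,\eta_m,\phi^1,\dots,\phi^{m-1})$. The condition $\dd_\nabla\phi=0$ is a linear ordinary differential equation in $t$ for $\phi^m$. So every element of $\mathcal J_k$ comes from analytic data, with any prescribed value of $\phi^m(0)$.

\begin{Prop}\label{PropJets}
Let $\kappa<n(m-1)/2$. For large $k$ there is a set of measure zero in $\mathcal J_k$ that contains the jets of all smooth data with $\phi^m(0)\neq0$ that have a smooth strong solution of codimension $\kappa$ near the origin.
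\end{Prop}

\begin{proof}
The map $(\Psi,v)\mapsto u=\Psi v$ from $\St\times(\RR^n\smallsetminus\{0\})$ to $\RR^{n+\kappa}\smallsetminus\{0\}$ is a submersion, since it is equivariant under rotations and dilations. Its fibers have dimension
\[
p=\binom n2+n\kappa+n-(n+\kappa)=\binom n2+(n-1)\kappa<m\binom n2 .
\]
We cover its domain by countably many charts $(u,z)$, $z\in\RR^p$.

Let $\Psi$ be a strong solution, and express $(\Psi,\phi^m)$ near the origin in one of these charts. Then
\[
\partial_tu=-\sum_\alpha\partial_\alpha\big(\Psi(u,z)\phi^\alpha\big),\qquad\eta_\lambda=\Psi^T\partial_\lambda\Psi .
\]
By induction on the number of $t$-derivatives, the first equation expresses the $(k+1)$-jet of $u$ at the origin as a smooth function of the $(k+1)$-jets of $z$, of the $\phi^\alpha$ and of $u|_{t=0}$. By the second equation, the jet of the data in $\mathcal J_k$ is a smooth function of the same parameters, and this function depends only on the chart. The number of parameters is
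\[
\big(p+n(m-1)\big)\binom{m+k+1}m+(n+\kappa)\binom{m+k}{m-1}\sim\big(p+n(m-1)\big)\frac{k^m}{m!},
\]
whereas $\dim\mathcal J_k\sim\big(m\binom n2+n(m-1)\big)k^m/m!$ as $k\to\infty$. For large $k$ the first number is smaller, so each chart contributes a set of measure zero.
\end{proof}

In particular, the lower bound holds for some analytic data whose form $\phi$ has maximal rank at the origin and, if $m=2$, whose curvature has maximal rank there too.

\subsection{A bundle of rank four over a surface}

\begin{Prop}\label{PropFour}
For $m=2$ and $n=4$ there are analytic data with $\phi(0)\neq0$ that have no smooth strong solution of codimension $2$ near the origin.
\end{Prop}

\begin{proof}
Let $\Rr$ be a skew $4\times4$ matrix whose entries above the diagonal are the six monomials of degree $5$ in $(x^1,t)$, with $t^5$ in the first row. Its coefficients span $\wedge^2\RR^4$. Hence
\begin{equation}\label{Span}
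\sigma\wedge\Rr\not\equiv0\quad\text{for every non-zero constant vector or bivector }\sigma .
\end{equation}
Put $\eta_1=-\int_0^t\Rr\,\dd t=\Oo_6$, $\eta_2=0$, $\phi^1=0$ and $\phi^2=E_1$. Then $\Rr_{12}=\Rr$ and $\dd_\nabla\phi=0$.

Suppose that $\Psi$ is a smooth strong solution of codimension $2$. By (\ref{Cartan}) we have $H_2E_1=0$, so $\Psi E_1$ does not depend on $t$. The vector $p=H_1E_1=\partial_1(\Psi E_1)+\Oo_6$ is therefore equal to $p(0)+\Oo_6$ on the $t$-axis. By (\ref{Gauss}), $\Rr E_1=-H_2^Tp$. One component of this vector is $-t^5$, so $p(0)\neq0$.

Complete $w=p/|p|$ to a smooth orthonormal frame $w,w'$ of the normal bundle, and put $k_\lambda=H_\lambda^Tw$ and $h_\lambda=H_\lambda^Tw'$. The vectors $h_1,h_2,k_2\in\RR^4$ are orthogonal to $E_1$, while $\langle k_1,E_1\rangle=|p|\neq0$. The Gauss equation reads
\begin{equation}\label{GaussFour}
\Rr=k_1\wedge k_2+h_1\wedge h_2 .
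\end{equation}
Applying it to $E_1$ gives $k_2=\Oo_5$, and then $h_1\wedge h_2=\Oo_5$. With $\omega_\lambda=\langle\partial_\lambda w',w\rangle$ we have $h_\lambda=(\partial_\lambda\Psi)^Tw'$ and $\partial_\lambda w'=-\Psi h_\lambda+\omega_\lambda w$. Hence
\[
\partial_1h_2-\partial_2h_1=\omega_1k_2-\omega_2k_1-\eta_1h_2 .
\]
The $E_1$-component of this equation shows that $\omega_2=\Oo_5$, and so $\partial_1h_2-\partial_2h_1=\Oo_5$.

If $h_1,h_2=\Oo_3$, the terms of degree $5$ in $k_1\wedge\Rr=k_1\wedge h_1\wedge h_2$ give $k_1(0)\wedge\Rr=0$, against (\ref{Span}). So the lowest non-zero homogeneous part of $(h_1,h_2)$ has degree $j\leqslant2$. By the previous paragraph it equals $(\partial_1f,\partial_2f)$ for a homogeneous polynomial $f$ of degree $j+1$ with values in $E_1^\perp$. Since $2j<5$, we have $\partial_1f\wedge\partial_2f=0$, and Euler's identity gives $f\wedge\partial_\lambda f=0$. Thus $f$ has constant direction: it is a scalar polynomial times a non-zero vector $v\in E_1^\perp$. By (\ref{GaussFour}), $k_1\wedge h_\lambda\wedge\Rr=0$ for $\lambda=1,2$. The terms of degree $j+5$ give $k_1(0)\wedge v\wedge\Rr=0$. As $k_1(0)\wedge v\neq0$, this contradicts (\ref{Span}).
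\end{proof}

\section{Conservation laws for energy-momentum tensors and harmonic maps}\label{SecApp}

Let $T$ be a contravariant $2$-tensor on a Riemannian manifold $\Mm$. Locally it defines the $\mathrm T\Mm$-valued $(m-1)$-form $\tau=\sum_{\lambda,\mu}\partial_\lambda\otimes T^{\lambda\mu}(\partial_\mu\lrcorner\,\mathrm{vol}_\Mm)$.

\begin{Prop}
Let $\Mm$ and $T$ be real analytic, let $T$ have zero covariant divergence, and suppose that $T(x_0)\neq0$. Near $x_0$ there is an isometric embedding $\Psi:\mathrm T\Mm\to\Mm\times\RR^N$ with $\dd\Psi(\tau)=0$, where one can take
\begin{itemize}
\item $N=2m-1$ in all cases;
\item $N=m$ if $m\geqslant3$ and $T(x_0)$ has rank at least two;
\item $N=m(m+1)/2$ if $\Psi$ is required to induce the Levi-Civita connection.
\end{itemize}
\end{Prop}

\begin{proof}
The form $\tau$ has the same rank as $T$, and $\dd_\nabla\tau=(\operatorname{div}T)\otimes\mathrm{vol}_\Mm$ by \cite[Section 4]{Kah}. Apply Theorems \ref{ThmMain}, \ref{ThmRank} and \ref{ThmStrong} with $n=m$.
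\end{proof}

For $m=4$ the three values of $N$ are $7$, $4$ and $10$, where \cite{Kah} obtained $13$.

In the same way, let $u:\Mm\to\mathcal N$ be an analytic harmonic map between analytic Riemannian manifolds, with $n=\dim\mathcal N\geqslant3$. Near every point where $\dd u$ has rank at least two, Theorem \ref{ThmRank} provides an orthonormal frame $e_1,\dots,e_n$ of $u^*\mathrm T\mathcal N$ such that
\[
\dd\ast\langle\dd u,e_i\rangle=0,\qquad i=1,\dots,n .
\]
No symmetry of the target is needed.

\end{document}
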